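\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={15cm,24.5cm}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cov{\widehat}
\newcommand\ssc{\widetilde}
\newcommand\nb{\mathcal N}
\newcommand\kk{\mathfrak k}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Isomorphisms of bisection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
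\maketitle

\begin{abstract}
By passing to \'etale covers and descending along them, we show that a Lie groupoid whose orbits have positive dimension has its Lie algebroid determined by the abstract group of its compactly supported bisections. Hence a source-simply connected such groupoid is itself determined by this group. We also find all the isomorphisms between the identity components of these groups: each one comes from an isomorphism of Lie algebroids, followed by an explicit twist built from the Jacobian determinant and a central section. No continuity is assumed, the orbit foliation may be singular, and the isotropy is arbitrary. Over an orientable base the pseudogroup of local bisections determines the groupoid with no condition on the source fibres, and this fails over non-orientable bases.
\end{abstract}

\tableofcontents

\section{Introduction}

A theorem of Filipkiewicz~\cite{Fi} states that a smooth manifold can be recovered from its diffeomorphism group, regarded as a group without topology. Similar theorems hold for volume forms, symplectic forms and contact structures (see~\cite{Ba}) and for foliations~\cite{Ry2}. Ben Ami and Rubin~\cite{BR} recovered the underlying space of any group of homeomorphisms that has the fragmentation property and no fixed points, and Hurtado~\cite{Hu} proved continuity for homomorphisms between diffeomorphism groups. In all these results the group acts faithfully on the space that is to be recovered, and has many elements with small support there.

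A common generalization of diffeomorphism groups, groups of leaf preserving diffeomorphisms and automorphism groups of principal bundles is the group $\Bis(G)$ of bisections of a Lie groupoid $G\rightrightarrows M$. The corresponding reconstruction problem asks whether $\Bis(G)$ determines $G$. Now the action on $M$ need not be faithful, and the action on $G$ need not have elements with small support. Schmeding and Wockel~\cite{SW} presented a source-connected $G$ over a compact base as a quotient of $\Bis(G)\ltimes M$. They use the Lie group structure of $\Bis(G)$ and its action on $M$, and they point out that the kernel of the quotient map has to be known beforehand. On the infinitesimal side, Grabowska and Grabowski~\cite{GG} recovered the base and the orbit foliation from the Lie algebra of sections of a Lie algebroid with non-singular anchor. More is known for the Atiyah algebroids of vector bundles~\cite{Le,GP}, where automorphisms involving a divergence appear. To our knowledge the problem has remained open for general Lie groupoids, even if the topology of the group is given.

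This paper solves the problem for all Lie groupoids whose orbits have positive dimension, a hypothesis which corresponds to those of~\cite{BR,GG} and cannot be omitted. The argument has a parallel in work of Quijano and Resende~\cite{QR}. Building on~\cite{PR}, they study an open groupoid through a cover $J:\cov G\to G$ by an \'etale groupoid made of local bisections: actions are first described over $\cov G$, and then one asks which of them descend along $J$. Theorem~\ref{thm:pseudo} carries their question over to isomorphisms. In section~\ref{sec:covers} we show that the abstract group determines an \'etale cover of $G$. In section~\ref{sec:descent} we compute the obstruction to descent, which turns out to be a single central section of the Lie algebroid.

The main result is Theorem~\ref{thm:main}. It says that every isomorphism between the identity components of the groups of compactly supported bisections of two such groupoids is, in a unique way, induced by an isomorphism of Lie algebroids and followed by a Jacobian twist. We give two applications. The first is the reconstruction theorem (Corollary~\ref{cor:main}), with its special case for principal bundles. The second (Theorem~\ref{thm:pseudo}) describes all the isomorphisms $\cov G\cong\cov H$ between the groupoids of germs of local bisections over orientable bases, and shows that they force $G\cong H$. Examples show that the twist does occur, and that neither source-simple connectedness in the first application nor orientability in the second can be dropped. We make no claims about groupoids that have orbits of both zero and positive dimension, or about groups of bisections with non-compact supports.

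\section{Preliminaries}

We fix notation and state the results that will be quoted. For Lie groupoids and Lie algebroids see~\cite{Ma,MM}.

\subsection{Lie groupoids}

\paragraph{Conventions.}
Manifolds are smooth, second countable and of pure dimension. For a Lie groupoid $G\rightrightarrows M$ we write $d$ and $r$ for the source and target maps, $1_x$ for the unit at $x$, and $G_x$ for the isotropy Lie group. The product $gh$ is defined if $d(g)=r(h)$. The base and the source fibres are Hausdorff, but $G$ need not be. The Lie algebroid is $A$, with anchor $\rho$, and its bracket is that of the right invariant vector fields $\xi^R$. We abbreviate $\rho(\xi)(f)$ to $\xi f$. We denote by $\ssc G$ the source-simply connected groupoid with algebroid $A$, and by $p:\ssc G\to G$ the canonical morphism, which is a local diffeomorphism. For a second groupoid $H\rightrightarrows N$ the same symbols carry a prime. By Lie's second theorem, isomorphisms $A\to A'$ correspond bijectively to isomorphisms $\ssc G\to\ssc H$.

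\paragraph{Bisections.}
A \emph{local bisection} is a smooth section $\sigma$ of $d$ over an open set such that $\bar\sigma=r\circ\sigma$ is an open embedding. Every arrow lies on one. The product is $(\sigma\tau)(x)=\sigma(\bar\tau x)\tau(x)$. The germs of local bisections form an \'etale groupoid $\cov G$, and evaluation is a surjective functor $J:\cov G\to G$. Their $k$-jets form a Lie groupoid $\Jet^k(G)$.

The \emph{bisections} are the local bisections for which $\bar\sigma$ is a diffeomorphism of $M$. They form a group $\Bis(G)$, which acts on $M$ through $\bar\sigma$ and on $G$ by the left translations $L_\sigma(g)=\sigma(r(g))g$. The \emph{support} of $\sigma$ is the closure of $\{x\mid\sigma(x)\neq1_x\}$, and $\Bis_c(G)$ is the subgroup of elements with compact support. Bisections with disjoint supports commute.

An \emph{isotopy} in an open set $U\subset M$ is a smooth family of bisections $(\sigma_t)_{t\in[0,1]}$, supported in a fixed compact subset of $U$, such that $\sigma_0=1$. The endpoints $\sigma_1$ form a group $B_U$, and we put $B(G)=B_M$. For every $\gamma\in\Bis(G)$ we have
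\begin{equation}\label{eq:conj}
\gamma B_U\gamma^{-1}=B_{\bar\gamma U}.
\end{equation}
A morphism $F:G\to H$ over a diffeomorphism $\varphi$ induces a homomorphism $F_*:B(G)\to B(H)$ by $F_*\sigma=F\circ\sigma\circ\varphi^{-1}$.

\paragraph{Flows.}
A smooth family of sections $\xi_t$ of $A$, supported in a fixed compact set, generates an isotopy by $\partial_t\sigma_t(x)=\xi_t^R(\sigma_t(x))$. A single $\xi\in\Gamma_c(A)$ generates a one-parameter group $\exp(t\xi)$, and so does any section with zero anchor. A bisection $\sigma$ defines the automorphism $g\mapsto\sigma(r(g))\,g\,\sigma(d(g))^{-1}$ of $G$, whose action on sections of $A$ is denoted by $\Ad_\sigma$. We have
\begin{equation}\label{eq:Ad}
\sigma\exp(t\xi)\sigma^{-1}=\exp(t\Ad_\sigma\xi),\qquad
\partial_t|_{t=0}\Ad_{\exp(t\xi)}\eta=-[\xi,\eta].
\end{equation}
Local bisections act on local sections in the same way.

\paragraph{Small bisections.}
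The exponential map of a connection, defined near the zero section of $A$, preserves the fibres over $M$ and is a local diffeomorphism to $G$ along the zero section. So it is injective near the zero section, even if $G$ is not Hausdorff. After rescaling away from the zero section we may regard $A$ as an open subset of $G$, with $d$ as bundle projection and the units as zero section. We write $\sigma+\tau$ and $f\cdot\sigma$ for the linear operations on sections of $A$.

For each compact $C\subset M$ fix a $C^1$-ball $\nb_C$ around $0$, in the space of sections of $A$ supported in $C$, which is small enough to consist of bisections. For $\sigma,\tau\in\nb_C$ and $U$ open, the isotopy $\tau^{-1}\bigl(\tau+t\cdot(\sigma-\tau)\bigr)$ shows that
\begin{equation}\label{eq:small}
\supp(\sigma-\tau)\subset U\quad\Longrightarrow\quad\tau^{-1}\sigma\in B_U.
\end{equation}
By subdividing an isotopy we see that each element of $B_U$ is, for some compact $C\subset U$, a product of arbitrarily $C^1$-small elements of $\nb_C$.

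For a sequence in $B(G)$ we write $\sigma_n\to1$ if there is a compact set $C$ such that $\sigma_n\in\nb_C$ for large $n$, and these sections tend to $0$ uniformly with all their derivatives. Conjugation by a fixed bisection preserves this property.

\subsection{Groups and operators}

\paragraph{Factorizable groups.}
A group of homeomorphisms of a space is \emph{factorizable} if, for every open cover, it is generated by those of its elements that are the identity outside a member of the cover. A \emph{fixed point} of a group is a point fixed by all its elements.

\begin{theorem}[Ben Ami--Rubin~\cite{BR}]\label{thm:BR}
Let $P$ and $P'$ be factorizable groups of homeomorphisms, without fixed points, of regular spaces $X$ and $X'$. Then every isomorphism $P\to P'$ is conjugation by a homeomorphism $X\to X'$.
\end{theorem}

\paragraph{Line preserving diffeomorphisms.}
Let $V=I\times\R^{m-1}$, where $I$ is an open interval. Let $D(V)$ be the group of compactly supported diffeomorphisms of $V$ of the form $g(x)=x+u(x)e_1$. Each of them is joined to the identity inside $D(V)$ by $x\mapsto x+tu(x)e_1$. So the perfectness theorem for leaf preserving diffeomorphisms has the following special case.

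\begin{theorem}[Rybicki~\cite{Ry1}, Tsuboi~\cite{Ts}]\label{thm:perfect}
The group $D(V)$ is perfect.
\end{theorem}

\paragraph{Two classical theorems.}
By Zassenhaus' theorem~\cite{Za}, the solvable subgroups of $GL_q(\R)$ have derived length at most a constant $c(q)$. By Peetre's theorem~\cite{Pe}, a linear map between the spaces of compactly supported sections of two vector bundles over $M$ which does not increase supports is locally a differential operator.

\section{\'Etale covers from groups}\label{sec:covers}

In this section we attach an \'etale groupoid to $B(G)$, and prove that it depends only on the abstract group.

\begin{definition}
A Lie groupoid is \emph{mobile} if all its orbits have positive dimension, that is, if $\rho_x\neq0$ for all $x\in M$.
\end{definition}

From now on $G$ and $H$ are mobile, except where otherwise stated. Then every orbit of $B_U$ in $U$ contains an arc of a flow line, and thus is uncountable.

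\subsection{Boxes}

\begin{definition}
A \emph{box} $(V,\xi)$ consists of a section $\xi\in\Gamma_c(A)$ and an open set $V\subset M$ with a chart $V\cong I\times\R^{m-1}$ in which $\rho(\xi)=\partial_1$. For $g\in D(V)$, with $g(x)=x+u(x)e_1$, we define
\[
\lambda(g)(x)=\exp\bigl(u(x)\xi\bigr)(x)\quad(x\in V),\qquad\lambda(g)(x)=1_x\quad(x\notin V).
\]
\end{definition}

We have $\overline{\lambda(g)}=g$, and $\lambda:D(V)\to B_V$ is a homomorphism because $\exp(t\xi)$ is a one-parameter group. Its image is the \emph{group of the box}. The next lemma adapts a decomposition that was used for diffeomorphisms by Haller and Teichmann~\cite{HT}.

\begin{lemma}\label{lem:gen}
Let $\mathcal U$ be a family of open subsets of $M$ with union $U$. Then $B_U$ is generated by the groups of the boxes that are contained in members of $\mathcal U$. In particular, $B_U$ is perfect.
\end{lemma}

\begin{proof}
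Let $P$ be the subgroup that they generate. First we show that each $x\in U$ has an open neighbourhood $W$ with $B_W\subset P$. Since $\rho_x\ne0$, there are $\xi_1,\dots,\xi_q\in\Gamma_c(A)$ whose values at $x$ form a basis of $A_x$ and all have nonzero anchor. Choose boxes $(V_i,\xi_i)$ around $x$ inside a member of $\mathcal U$. The map
\begin{equation}\label{eq:E}
E(u,y)=\bigl(\exp(u_q\xi_q)\cdots\exp(u_1\xi_1)\bigr)(y)
\end{equation}
is a diffeomorphism from a neighbourhood $O\times W$ of $(0,x)$ in $\R^q\times M$ onto a neighbourhood of $1_x$, and we may assume that $W\subset\bigcap_iV_i$.

Let $C\subset W$ be compact, and let $\sigma\in\nb_C$ be sufficiently $C^1$-small. Then $\sigma(y)=E(u(y),y)$ for a $C^1$-small function $u$ supported in $C$, and the formula
\[
\sigma_i(y)=E\bigl((u_1(y),\dots,u_i(y),0,\dots,0),y\bigr)
\]
defines $C^1$-small bisections supported in $C$, with $\sigma_0=1$ and $\sigma_q=\sigma$. We have
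\[
(\sigma_i\sigma_{i-1}^{-1})(y)=\exp\bigl(v_i(y)\xi_i\bigr)(y),\qquad v_i=u_i\circ\bar\sigma_{i-1}^{-1}.
\]
As $v_i$ is $C^1$-small and supported in $C$, this bisection belongs to the group of $(V_i,\xi_i)$. So $\sigma\in P$, and therefore $B_W\subset P$.

Now let $C\subset U$ be compact. A partition of unity gives smooth functions $0=\beta_0,\beta_1,\dots,\beta_l$ such that $\beta_l=1$ on $C$ and each $\beta_i-\beta_{i-1}$ is supported in one of the sets $W$. If $\sigma\in\nb_C$ is small enough then all the $\beta_i\cdot\sigma$ lie in $\nb_C$, and $(\beta_{i-1}\cdot\sigma)^{-1}(\beta_i\cdot\sigma)\in P$ by~\eqref{eq:small}. Hence $\sigma\in P$, and $P=B_U$. Perfectness follows from Theorem~\ref{thm:perfect}.
\end{proof}

\subsection{Normal subgroups}

We begin with the usual double commutator argument (cf.~\cite{Ep}).

\begin{lemma}\label{lem:normal}
Let $U\subset M$ be open, and let $P\subset\Bis(G)$ be a subgroup which is normalized by $B_U$ and has no fixed point in $U$. Then $B_U\subset P$.
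\end{lemma}

\begin{proof}
Given $x\in U$, choose $\gamma\in P$ and an open set $V$ with $x\in V\subset U$ and $\bar\gamma V\cap V=\emptyset$. Let $a,b\in B_V$. Then $[a,\gamma]=a(\gamma a^{-1}\gamma^{-1})$ lies in $P$. The second factor is supported in $\bar\gamma V$, so it commutes with $a$ and $b$. Hence $[a,b]=[[a,\gamma],b]\in P$. By Lemma~\ref{lem:gen} we obtain first $B_V\subset P$, and then $B_U\subset P$.
\end{proof}

\begin{corollary}\label{cor:exp}
The elements $\exp(\xi)$, for $\xi\in\Gamma_c(A)$, generate $B(G)$.
\end{corollary}

\begin{proof}
The subgroup that they generate is normal by~\eqref{eq:Ad}, and it has no fixed point.
\end{proof}

\begin{corollary}\label{cor:index}
If $B(G)\subset\Lambda\subset\Bis_c(G)$ is a subgroup, then $B(G)$ is the least normal subgroup of countable index of $\Lambda$.
\end{corollary}

\begin{proof}
A normal subgroup of countable index has no fixed point, because the orbits of $\Lambda$ are uncountable. So it contains $B(G)$. It remains to see that $B(G)$ has countable index. Give the set of bisections supported in a compact set $C$ the compact-open topology of their $1$-jets $M\to\Jet^1(G)$, which is second countable. If $\tau$ is close to $\sigma$ then $\sigma^{-1}\tau=L_{\sigma^{-1}}\circ\tau$ lies in $\nb_C\subset B(G)$. So the cosets of $B(G)$ meet this set in disjoint open subsets, and only countably many of them meet it. Finally, $M$ is exhausted by countably many compact sets.
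\end{proof}

The kernel of the action on $M$ also has an algebraic description. Let us call a group \emph{short} if the derived lengths of its solvable subgroups are bounded.

\begin{lemma}\label{lem:vertical}
The group $K=\{\sigma\in B(G)\mid\bar\sigma=\mathrm{id}\}$ is the greatest short normal subgroup of $B(G)$.
\end{lemma}

\begin{proof}
The evaluations $K\to G_x$ are homomorphisms, and they separate the elements of $K$. Let $\kappa,\sigma\in K$, and let $\sigma_t$ be an isotopy ending at $\sigma$. Then $t\mapsto[\sigma_t,\kappa](x)$ is a path in $G_x$ from $1_x$ to $[\sigma,\kappa](x)$. So $[K,K]$ is mapped into the identity component of $G_x$. The quotient of this component by its centre embeds in $GL_q(\R)$, where $q$ is the rank of $A$. Hence the solvable subgroups of $K$ have derived length at most $c(q)+2$.

A normal subgroup which is not contained in $K$ contains $B_U$ for some nonempty $U$, by Lemma~\ref{lem:normal}. So it suffices to prove, by induction on $l$, that every such $B_U$ has a solvable subgroup of derived length $l$. For $l=1$ take a nontrivial cyclic subgroup. For the inductive step, choose a box $V\subset U$ and $g\ne\mathrm{id}$ in $D(V)$. Since $g$ is increasing on each line, a small product neighbourhood $W$ of a point moved by $g$ has pairwise disjoint translates $g^jW$, $j\in\Z$. Let $S\subset B_W$ have derived length $l$. Its conjugates by the powers of $\lambda(g)$ generate their direct sum $\Sigma$. The commutator subgroup of $\langle S,\lambda(g)\rangle$ lies in $\Sigma$, and it projects onto the summand $S$ because it contains $[s,\lambda(g)]$ for all $s\in S$. So $\langle S,\lambda(g)\rangle$ has derived length $l+1$.
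\end{proof}

\subsection{Recovering the cover}

\begin{definition}
The groupoid $G^\sharp\rightrightarrows M$ has as arrows the classes $[\sigma,x]:x\to\bar\sigma x$ of pairs in $B(G)\times M$, where
\[
[\sigma,x]=[\tau,x]\iff\tau^{-1}\sigma\in B_{M\setminus\{x\}}.
\]
The product is $[\sigma,\bar\tau x][\tau,x]=[\sigma\tau,x]$. The sets $\{[\sigma,x]\mid x\in U\}$, with $U$ open, form a basis of its topology.
\end{definition}

The product is well defined by~\eqref{eq:conj}. An equality $[\sigma,x]=[\tau,x]$ persists near $x$, so $G^\sharp$ is \'etale. It also implies that $\sigma$ and $\tau$ have the same germ at $x$. So there are continuous functors
\[
G^\sharp\longrightarrow\cov G\longrightarrow\Jet^k(G)\longrightarrow G.
\]
By~\eqref{eq:E} the image of the composite contains a neighbourhood of the units, so $G^\sharp$ covers the source-connected part of $G$. We need $G^\sharp$ because $B(G)$ does not determine $\cov G$ (see Example~\ref{ex:sharp} and Theorem~\ref{thm:pseudo}).

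Let us say that an isomorphism $\Phi$ between groups of bisections \emph{lies over} a homeomorphism $\varphi:M\to N$ if $\overline{\Phi\sigma}=\varphi\bar\sigma\varphi^{-1}$ for all $\sigma$.

\begin{lemma}\label{lem:local}
Let $\Phi$ be an isomorphism, lying over $\varphi$, between groups of bisections that contain $B(G)$ and $B(H)$, respectively. Then $\Phi(B_U)=B'_{\varphi U}$ for all open $U\subset M$.
\end{lemma}

\begin{proof}
By~\eqref{eq:conj} the group $\Phi^{-1}(B'_{\varphi U})$ is normalized by $B_U$, and it has no fixed point in $U$. So it contains $B_U$, by Lemma~\ref{lem:normal}. The other inclusion follows by symmetry.
\end{proof}

\begin{theorem}\label{thm:cover}
Every isomorphism $\Phi:B(G)\to B(H)$ lies over a unique homeomorphism $\varphi$, and $[\sigma,x]\mapsto[\Phi\sigma,\varphi x]$ is an isomorphism of topological groupoids $G^\sharp\to H^\sharp$.
\end{theorem}

\begin{proof}
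By Lemma~\ref{lem:vertical}, $\Phi$ induces an isomorphism $B(G)/K\to B(H)/K'$. These are groups of homeomorphisms of $M$ and $N$ without fixed points, and they are factorizable by Lemma~\ref{lem:gen}. So Theorem~\ref{thm:BR} provides $\varphi$. Its uniqueness and the last assertion follow from Lemma~\ref{lem:local}.
\end{proof}

\section{Descent}\label{sec:descent}

We now ask whether the isomorphism of covers descends. We prove that it is automatically continuous in a strong sense, differentiate it, and compute how far its derivative is from being a bundle map. The main theorem and its two applications follow. In subsections~\ref{ss:cont}--\ref{ss:obs}, $\Phi$ and $\varphi$ are as in Theorem~\ref{thm:cover}.

\subsection{Continuity}\label{ss:cont}

The idea of gluing a rapidly convergent sequence into a single map is taken from Epstein and Thurston's work on natural bundles~\cite{ET}.

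\begin{lemma}\label{lem:auto}
Let $P\rightrightarrows M$ be a second countable topological groupoid, and let $c:G^\sharp\to P$ be a continuous functor which is the identity on objects. If $\sigma_n\to1$ and $x_n\to x$, then $c[\sigma_n,x_n]\to1_x$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points $x$ for which the assertion fails. For $\gamma\in B(G)$ we have
\[
c[\sigma_n,x_n]=c[\gamma,\bar\sigma_nx_n]^{-1}\;c[\gamma\sigma_n\gamma^{-1},\bar\gamma x_n]\;c[\gamma,x_n],
\]
so $\bar\gamma x\notin Z$ implies $x\notin Z$. Thus $Z$ is a union of orbits, and it suffices to prove that it is countable. We have $Z=\bigcup_WZ_W$, where $W$ ranges over a countable basis of $P$, and $x\in Z_W$ means that $1_x\in W$ and that there are $\sigma_n\to1$ and $x_n\to x$ with $c[\sigma_n,x_n]\notin W$ for all $n$. We shall show that $Z_W$ is discrete, hence countable.

Suppose that $y\in Z_W$ is the limit of distinct points $y_k\in Z_W\setminus\{y\}$, $k\ge1$. Choose pairwise disjoint open sets $V_k\ni y_k$ which do not contain $y$, shrink to $y$, and lie in one compact set $C$. Let $\varepsilon$ be the radius of $\nb_C$. Fix $k$, take sequences $\sigma_n$ and $x_n$ witnessing $y_k\in Z_W$, and let $\beta\in C_c^\infty(V_k)$ be $1$ near $y_k$. By~\eqref{eq:small} we have $[\beta\cdot\sigma_n,x_n]=[\sigma_n,x_n]$ for large $n$. Taking $n$ large, we obtain a section $\tau_k=\beta\cdot\sigma_n$ supported in $V_k$, and a point $b_k=x_n\in V_k$, such that
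\[
\|\tau_k\|_{C^k}<2^{-k}\varepsilon\qquad\text{and}\qquad c[\tau_k,b_k]\notin W.
\]
For every set $S$ of positive integers the sum $\tau_S=\sum_{k\in S}\tau_k$ is smooth, belongs to $\nb_C$, and vanishes at $y$. By~\eqref{eq:small}, for $b\in V_k$ the arrow $[\tau_S,b]$ equals $[\tau_k,b]$ if $k\in S$, and is a unit otherwise.

Let $S$ range over an uncountable family of infinite sets with pairwise finite intersections. The arrows $h_S=c[\tau_S,y]$ lie in the second countable group $P_y$. Choose a neighbourhood $W_0$ of $1_y$ in $P_y$ with $W_0^{-1}W_0\subset W$. Countably many left translates of $W_0$ cover $P_y$, so there are $S\ne T$ with $h_T^{-1}h_S\in W$. Since $b_k\to y$ and $c$ is continuous, $c[\tau_T^{-1}\tau_S,b_k]\in W$ for all large $k$. But for the infinitely many $k\in S\setminus T$ this arrow is $c[\tau_k,b_k]$, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor:cont}
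If $\sigma_n\to1$ then $\Phi\sigma_n\to1$.
\end{corollary}

\begin{proof}
An element of $\nb_C$ belongs to $B_U$ for every open $U\supset C$, so by Lemma~\ref{lem:local} its image is supported in $\varphi C$. Apply Lemma~\ref{lem:auto} to $G^\sharp\to H^\sharp\to\Jet^k(H)$, identifying the spaces of objects by $\varphi$. Whenever $y_n\to y$, the $k$-jet of $\Phi\sigma_n$ at $y_n$ tends to that of the unit section at $y$. As $\varphi C$ is compact, it follows that $\Phi\sigma_n$ eventually takes values in $A'$, and that its $k$-jets tend to zero uniformly. This holds for every $k$.
\end{proof}

\subsection{Differentiation}

The first lemma is proved by the averaging argument of Bochner and Montgomery~\cite{BM}. We include it because $H$ may not be Hausdorff.

\begin{lemma}\label{lem:flow}
There is a unique bijection $\psi:\Gamma_c(A)\to\Gamma_c(A')$ such that
\begin{equation}\label{eq:psi}
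\Phi(\exp(t\xi))=\exp(t\psi\xi)\qquad(t\in\R).
\end{equation}
It satisfies $\supp\psi\xi=\varphi(\supp\xi)$.
\end{lemma}

\begin{proof}
Put $\theta_t=\Phi(\exp(t\xi))$ and $L_t=L_{\theta_t}$. By Lemma~\ref{lem:local}, $\theta_t$ is supported in $\varphi(\supp\xi)$. We work in a chart of $H$ around a unit $1_y$. By Corollary~\ref{cor:cont} and the law $L_{s+t}=L_s\circ L_t$, the restriction of $L_t$ to a small neighbourhood of $1_y$ depends continuously on $t$ in the $C^\infty$ topology, for $t$ near $0$. So for small $\varepsilon>0$ the map $R=\varepsilon^{-1}\int_0^\varepsilon L_s\,\mathrm ds$ is smooth near $1_y$, and its derivative at $1_y$ is invertible. For $h$ near $1_y$ and $t$ near $0$ we have
\[
R(L_th)=\varepsilon^{-1}\int_t^{t+\varepsilon}L_sh\,\mathrm ds.
\]
Hence $t\mapsto L_th$ is differentiable at $0$, with derivative $\varepsilon^{-1}(T_hR)^{-1}(L_\varepsilon h-h)$, which is smooth in $h$. Thus $\eta(y)=\partial_t|_{t=0}\theta_t(y)$ is a smooth section of $A'$ supported in $\varphi(\supp\xi)$. The identity $\theta_{s+t}(y)=\theta_s(\bar\theta_ty)\theta_t(y)$ shows that $t\mapsto\theta_t(y)$ is an integral curve of $\eta^R$. So $\theta_t=\exp(t\eta)$, and we put $\psi\xi=\eta$. The same construction for $\Phi^{-1}$ gives the inverse of $\psi$ and the other inclusion of supports.
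\end{proof}

\begin{lemma}\label{lem:smooth}
The homeomorphism $\varphi$ is a diffeomorphism, and $\rho'(\psi\xi)=\varphi_*\rho(\xi)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:psi}, $\varphi$ conjugates the flow of $\rho(\xi)$ to that of $\rho'(\psi\xi)$. Let $f\in C^\infty(M)$. The trajectory of $f\rho(\xi)$ through $x$ is that of $\rho(\xi)$, reparametrized by a smooth function $a(t)$ with $a(0)=0$ and $a'(0)=f(x)$. Applying $\varphi$ and differentiating at $t=0$ we get
\[
\rho'(\psi(f\xi))=(f\circ\varphi^{-1})\,\rho'(\psi\xi).
\]
Since $\psi$ is surjective, $\xi$ can be chosen so that $\rho'(\psi\xi)$ is nonzero at any given point. So $f\circ\varphi^{-1}$ is smooth for all $f$. Hence $\varphi^{-1}$ is smooth, and by symmetry so is $\varphi$. The formula follows from the conjugacy of the flows.
\end{proof}

\begin{lemma}\label{lem:lie}
Identify $M$ with $N$ by $\varphi$. Then $\psi$ is an isomorphism of Lie algebras, and both $\psi$ and $\psi^{-1}$ are locally differential operators.
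\end{lemma}

\begin{proof}
By~\eqref{eq:psi}, $\psi$ commutes with real scalars. For additivity we use the product formula
\begin{equation}\label{eq:trotter}
\exp(-t(\xi+\eta))\,\bigl(\exp(t\xi/n)\exp(t\eta/n)\bigr)^n\to1,
\end{equation}
which holds if $t$ is so small that $\exp(s(\xi+\eta))$ takes values in $A\subset G$ for $|s|\le|t|$. To check it, note that left translation by $\exp(s\xi)$ acts on $\Jet^k(G)$ as the flow of a vector field which depends linearly on $\xi$. For $\xi+\eta$, the trajectories up to time $t$ that start at the units over $\supp\xi\cup\supp\eta$ fill a compact subset of the Hausdorff open set of jets with values in $A$. Near this subset the flow for time $t/n$ has Lipschitz constant $1+O(1/n)$, and it differs from the action of $\exp(t\xi/n)\exp(t\eta/n)$ by $O(1/n^2)$. So after $n$ steps the error is uniformly $O(1/n)$. As $k$ is arbitrary, \eqref{eq:trotter} follows.

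Let $\pi_n=\bigl(\exp(t\psi\xi/n)\exp(t\psi\eta/n)\bigr)^n$, with $t$ small. By~\eqref{eq:trotter} and Corollary~\ref{cor:cont}, $\pi_n(y)$ tends to $\exp(t\psi(\xi+\eta))(y)$. By~\eqref{eq:trotter} for $H$, it also tends to $\exp(t(\psi\xi+\psi\eta))(y)$. The source fibres are Hausdorff, so $\psi(\xi+\eta)=\psi\xi+\psi\eta$.

Now Peetre's theorem applies to $\psi$ and $\psi^{-1}$. By~\eqref{eq:Ad} and~\eqref{eq:psi},
\[
\psi(\Ad_{\exp(t\xi)}\eta)=\Ad_{\exp(t\psi\xi)}\psi\eta.
\]
A differential operator on $M$ commutes with $\partial_t$, so $\psi[\xi,\eta]=[\psi\xi,\psi\eta]$.
\end{proof}

\subsection{The obstruction}\label{ss:obs}

We keep identifying $M$ with $N$. By Lemmas~\ref{lem:smooth} and~\ref{lem:lie}, $\psi$ is an isomorphism of sheaves of Lie algebras such that $\rho'\psi=\rho$. It comes from an isomorphism of Lie algebroids if and only if the sections
\[
D_f\eta=\psi(f\eta)-f\psi\eta
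\]
all vanish. Let us call $z\in\Gamma(A')$ \emph{central} if $[z,\zeta]=0$ for all sections $\zeta$. The Leibniz rule then gives $\rho'(z)=0$.

\begin{lemma}\label{lem:obstruction}
There is a unique central section $z$ of $A'$ such that, for all $f$ and $\eta$,
\begin{equation}\label{eq:z}
D_f\eta=(\eta f)\,z.
\end{equation}
\end{lemma}

\begin{proof}
We have $\rho'(D_f\eta)=0$. The definition of $D$, and the expansion of $\psi[\xi,f\eta]=[\psi\xi,\psi(f\eta)]$ by the Leibniz rule, give respectively
\begin{align}
D_{fh}\eta&=D_f(h\eta)+fD_h\eta,\label{eq:prod}\\
[\psi\xi,D_f\eta]&=D_f[\xi,\eta]+D_{\xi f}\eta.\label{eq:star}
\end{align}
In the first three steps we work on the dense open set where $\rho$ has locally constant rank. There $\kk=\ker\rho$ and $\kk'=\ker\rho'$ are bundles of Lie algebras, whose sheaves of sections correspond under $\psi$.

\emph{Step 1: $D_f\eta$ commutes with the sections of $\kk'$, and $D_f$ vanishes on the sections of $\kk$.}
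Suppose that $\rho(\eta)$ is nonzero at $x$. For sections $k,l$ of $\kk$, the equation $[k,\eta]=l$ is a linear ordinary differential equation for $k$ along the flow of $\rho(\eta)$. So it has a solution near $x$ with any prescribed value at $x$. The same holds for $\kk'$ and $\psi\eta$. Given $v\in\kk'_x$, we can therefore find a local section $k$ of $\kk$ with $(\psi k)(x)=v$ and $[\psi k,\psi\eta]=0$. Then $[k,\eta]=0$, and~\eqref{eq:star} with $\xi=k$ gives $[v,(D_f\eta)(x)]=0$. Every germ of a section at $x$ is a difference of two germs with nonzero anchor, so the first assertion holds for all $\eta$. Now~\eqref{eq:star} gives $D_f[k,\eta]=0$ for all sections $k$ of $\kk$. Every germ of a section of $\kk$ has the form $[k,\eta]$, so the second assertion holds too.

\emph{Step 2: a symmetry.}
By Step 1 we may write $D(f,Y)=D_f\eta$, where $Y=\rho(\eta)$ is any germ of a vector field tangent to the orbits. Let $X=\rho(\xi)$ commute with $Y$. If $\xi$ is replaced by $g\xi$ then the left side of~\eqref{eq:star} is multiplied by $g$, because $\psi(g\xi)=g\psi\xi+D_g\xi$ and $D_f\eta$ has zero anchor and commutes with $D_g\xi$. Comparing the right sides, we get
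\[
gD(Xf,Y)=-D(f,(Yg)X)+D(g\,Xf,Y).
\]
By~\eqref{eq:prod} this says that
\begin{equation}\label{eq:sym}
D(f,(Yg)X)=D(g,(Xf)Y).
\end{equation}

\emph{Step 3: the local formula.}
Take coordinates in which the orbits are spanned by $\partial_1,\dots,\partial_s$, where $s\ge1$. Put $X=\partial_1$, $f'=Xf$, and $Q(h)=D(x_1,hX)$. Note that every germ of a function has the form $f'$. Equation~\eqref{eq:sym} with $Y=X$ and $g=x_1$ gives $D(f,X)=Q(f')$. So, by~\eqref{eq:prod},
\begin{equation}\label{eq:Q}
D(f,hX)=Q(f'h)+Q(fh')-fQ(h').
\end{equation}
For $f=x_1$ this reads $Q(x_1h')=x_1Q(h')$, so $Q$ commutes with multiplication by $x_1$. Now take $Y=X$ and $g=x_1^2/2$ in~\eqref{eq:sym}, and expand both sides by~\eqref{eq:Q}:
\[
Q(x_1f')+Q(f)-fQ(1)=Q(x_1f')+Q(gf'')-gQ(f'')=Q(x_1f').
\]
Hence $Q(f)=fz$ with $z=Q(1)$, and $D(f,hX)=hf'z$. Finally, for $Y=\partial_j$ with $j\le s$, and $h=f'$, equation~\eqref{eq:sym} gives $D(g,hY)=h(Yg)z$. By additivity, \eqref{eq:z} holds for all germs at the given point.

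\emph{Step 4: extension to $M$.}
Near an arbitrary point of $M$ choose $\eta_0$ and $f_0$ such that $\eta_0f_0=1$, and put $z=D_{f_0}\eta_0$. This is a smooth section, and it is the only possible solution of~\eqref{eq:z}. By Step 3 it satisfies~\eqref{eq:z} on a dense subset of its domain, hence on all of it. So these local sections glue. Substituting~\eqref{eq:z} in~\eqref{eq:star} we obtain $(\eta f)[\psi\xi,z]=0$, and thus $z$ is central.
\end{proof}

Every central section occurs as an obstruction, as we now show. Fix a smooth positive density $\mu$ on $N$. Let $\dv$ be its divergence, and write $|\Jac g|=g^*\mu/\mu$.

\begin{definition}\label{def:twist}
The \emph{Jacobian twist} by a central section $z$ of $A'$ is defined, for $\theta\in B(H)$, by
\[
(\Theta_z\theta)(y)=\theta(y)\,\exp\bigl(\log|\Jac\bar\theta|(y)\;z\bigr)(y).
\]
For $\zeta\in\Gamma_c(A')$ we put $T_z\zeta=\zeta+\dv(\rho'\zeta)\,z$.
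\end{definition}

\begin{lemma}\label{lem:twist}
The maps $\Theta_z$ and $T_z$ are automorphisms of $B(H)$ and $\Gamma_c(A')$, with inverses $\Theta_{-z}$ and $T_{-z}$, and $\Theta_z(\exp\zeta)=\exp(T_z\zeta)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Ad} and Corollary~\ref{cor:exp} we have $\Ad_\theta z=z$ for all $\theta\in B(H)$. Hence
\[
\theta(y)\exp(sz)(y)=\exp(sz)(\bar\theta y)\,\theta(y).
\]
Together with the chain rule, this shows that $\Theta_z$ is multiplicative. It leaves $\bar\theta$ unchanged and sends isotopies to isotopies, so it is an automorphism with inverse $\Theta_{-z}$. The smooth one-parameter group $\Theta_z(\exp(t\zeta))$ has derivative $T_z\zeta$ at $t=0$. The assertions about $T_z$ follow from $\rho'(z)=0$, the centrality of $z$, and $\dv[X,Y]=X\dv Y-Y\dv X$.
\end{proof}

\subsection{Groups of bisections}

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be mobile Lie groupoids, and let $\Phi:B(G)\to B(H)$ be an isomorphism of abstract groups. There is a unique pair, consisting of an isomorphism of Lie groupoids $F:\ssc G\to\ssc H$ and a central section $z$ of $A'$, such that
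\begin{equation}\label{eq:main}
\Phi\circ p_*=\Theta_z\circ p'_*\circ F_*.
\end{equation}
In particular, if $G$ and $H$ are source-simply connected then the isomorphisms $B(G)\to B(H)$ are exactly the maps $\Theta_z\circ F_*$.
\end{theorem}

\begin{proof}
Identify $M$ with $N$ by Theorem~\ref{thm:cover} and Lemma~\ref{lem:smooth}. Take $z$ from Lemma~\ref{lem:obstruction}, and put $\alpha=T_{-z}\circ\psi$. This is an isomorphism of Lie algebras which preserves the anchors. It is $C^\infty(M)$-linear, by~\eqref{eq:z} and the rule $\dv(fX)=f\dv X+Xf$. So it is an isomorphism of Lie algebroids, and it integrates to $F:\ssc G\to\ssc H$. By~\eqref{eq:psi} and Lemma~\ref{lem:twist}, both sides of~\eqref{eq:main} send $\exp(\xi)$ to $\exp(\psi\xi)$. So they are equal, by Corollary~\ref{cor:exp}.

Conversely, if $(F,z)$ satisfies~\eqref{eq:main} then $\psi=T_z\circ\alpha$, where $\alpha$ is the map of sections induced by $F$. Comparing supports we see that $F$ covers $\varphi$. Then $z$ satisfies~\eqref{eq:z}, which determines $z$, hence $\alpha$, hence $F$.
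\end{proof}

Equation~\eqref{eq:main} determines $\Phi$, since $p_*$ is surjective by Corollary~\ref{cor:exp}. The first application is the answer to the reconstruction problem.

\begin{corollary}\label{cor:main}
Let $G$ and $H$ be mobile Lie groupoids, and let $B(G)\subset\Lambda\subset\Bis_c(G)$ and $B(H)\subset\Lambda'\subset\Bis_c(H)$ be subgroups. If $\Lambda$ and $\Lambda'$ are isomorphic as abstract groups then the Lie algebroids of $G$ and $H$ are isomorphic. If moreover $G$ and $H$ are source-simply connected then $G\cong H$ as Lie groupoids.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:index} an isomorphism $\Lambda\to\Lambda'$ maps $B(G)$ onto $B(H)$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}
Let $P\to M$ and $P'\to N$ be principal bundles over closed manifolds of positive dimension, with connected and simply connected total spaces. If their groups of equivariant diffeomorphisms are isomorphic, then there is a diffeomorphism $P\to P'$ which is equivariant for an isomorphism of the structure Lie groups.
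\end{corollary}

\begin{proof}
These groups are the groups of bisections of the gauge groupoids, which are mobile and source-simply connected. So the gauge groupoids are isomorphic. Each bundle is a source fibre of its gauge groupoid, with the action of the isotropy group.
\end{proof}

\begin{example}\label{ex:sharp}
Let $\Pair(M)$ denote the pair groupoid of a manifold of positive dimension.
\begin{enumerate}
\item Mobility cannot be omitted. A vector bundle of positive rank is a source-simply connected groupoid under addition. Its group $B(G)$ is a rational vector space whose dimension is the continuum, so all these groups are isomorphic.
\item The twist cannot be omitted. For $G=\Pair(M)\times\R$ the bisections are the pairs $(g,f)$ of a diffeomorphism and a function, and $(g,f)\mapsto(g,f+\log|\Jac g|)$ is a twist. It commutes with the action on $M$ but moves the subgroups $\{\sigma\mid\sigma(x)=1_x\}$. So the kernel of evaluation used in~\cite{SW} is not determined by the group and its action.
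\item Source-simple connectedness cannot be omitted. Let $M$ be connected, non-compact and not simply connected, and let $G=\Pair(M)$. Then $\ssc G$ is the fundamental groupoid, which is not isomorphic to $G$. An element of the kernel of $p_*:B(\ssc G)\to B(G)$ is a section of the covering space $\coprod_x\pi_1(M,x)\to M$ which is trivial outside a compact set, hence everywhere. So $B(\ssc G)\cong B(G)$.
\end{enumerate}
\end{example}

\subsection{Pseudogroups}

The second application concerns the cover $J:\cov G\to G$ itself. The local bisections of $G$ are the continuous local bisections of $\cov G$, and the idempotent ones correspond to the open sets of $M$. So an isomorphism of topological groupoids $\cov G\to\cov H$ amounts to an isomorphism between the abstract inverse semigroups of local bisections. An isomorphism of Lie groupoids $F:G\to H$ induces one, denoted by $\cov F$.

\begin{definition}
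Suppose that $\mu$ is given by a volume form on $N$, so that Jacobians have signs. A \emph{central cocharacter} of $H$ is a smooth map $\chi:\R^\times\times N\to H$ such that each $\chi(-,y)$ is a homomorphism to $H_y$, and $h\,\chi(a,d(h))=\chi(a,r(h))\,h$ for all arrows $h$. It defines an automorphism $\Theta_\chi$ of $\cov H$ by
\[
(\Theta_\chi\theta)(y)=\theta(y)\,\chi(\Jac\bar\theta(y),y).
\]
\end{definition}

\begin{theorem}\label{thm:pseudo}
Let $G$ and $H$ be mobile Lie groupoids, with $N$ orientable. Every isomorphism of topological groupoids $\Psi:\cov G\to\cov H$ has the form $\Theta_\chi\circ\cov F$ for a central cocharacter $\chi$ and an isomorphism of Lie groupoids $F:G\to H$.
\end{theorem}

\begin{proof}
Write $\Phi$ for the induced bijection between local bisections. On $\Bis(G)$ it lies over the base map of $\Psi$, so it maps $B(G)$ onto $B(H)$ by Lemma~\ref{lem:local}. Hence we may identify the manifolds $M$ and $N$, and we have $\psi$ and $z$ as above.

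\emph{Removing $z$.}
For a local bisection $\sigma$ and a section $\xi$ compactly supported in its domain we have $\sigma\exp(t\xi)=\exp(t\Ad_\sigma\xi)\sigma$. Applying $\Phi$ we get $\Ad_{\Phi\sigma}\psi\xi=\psi\Ad_\sigma\xi$. By~\eqref{eq:z} it follows that $z$ is invariant under all the local bisections of $H$. So $(a,y)\mapsto\exp(\log|a|\,z)(y)$ is a central cocharacter. After composing $\Psi$ with the inverse of its twist we may assume that $z=0$. Then Theorem~\ref{thm:main} gives an isomorphism $F_0:\ssc G\to\ssc H$ such that
\begin{equation}\label{eq:lift}
\Phi(p\circ\tau)=p'\circ F_0\circ\tau\qquad(\tau\in B(\ssc G)).
\end{equation}

\emph{The kernel of $J$.}
Let $E_x$ be the group of germs $\sigma$ at $x$ with $\sigma(x)=1_x$. The sign of the Jacobian at $x$ is a homomorphism $E_x\to\{\pm1\}$. It is onto: in a box $(V,\xi)$ centred at $x$, the local bisection $\kappa(y)=\exp(-2y_1\xi)(y)$ covers a reflection and takes unit values on the hyperplane $y_1=0$.

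We claim that $J\Psi\sigma=1_x$ if $\sigma\in E_x$ has positive sign. Regard $\sigma$ as a section of $A$ that vanishes at $x$, with derivative $u:T_xM\to A_x$. Then $T_x\bar\sigma=1+\rho_xu$. The set of linear maps $u$ with $\det(1+\rho_xu)>0$ is the inverse image of $GL^+(\operatorname{im}\rho_x)$ under the affine surjection $u\mapsto(1+\rho_xu)|_{\operatorname{im}\rho_x}$. So it contains a smooth path $u_t$ from $0$ to $u$. In a trivializing chart centred at $x$, the formula
\[
\sigma_t(y)=u_ty+t\cdot(\sigma(y)-uy)
\]
defines a smooth family of local bisections near $x$, from $1$ to $\sigma$, with $\sigma_t(x)=1_x$. Its generator $\xi_t$ is defined near $x$ and vanishes at $x$. Cut it off away from $x$ and integrate it in $\ssc G$. This yields $\tau\in B(\ssc G)$ such that $\tau(x)=1_x$ and $p\circ\tau$ has germ $\sigma$. The claim follows from~\eqref{eq:lift}.

\emph{Removing the sign.}
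By the claim, $J\Psi$ takes a single value $w(x)\in H_x$ on the elements of $E_x$ with negative sign, and $w(x)^2=1_x$. Conjugation in $\cov G$ preserves the groups $E_x$ and the signs, and $J\Psi$ is surjective. So $h\,w(d(h))=w(r(h))\,h$ for all $h\in H$. On the hyperplane $y_1=0$ the map $w$ coincides with $\Phi\kappa$, so it is smooth there. Its invariance under conjugation by $\exp(t\psi\xi)$ then makes it smooth near $x$. Thus $w$ defines a central cocharacter, trivial for $a>0$ and equal to $w$ for $a<0$. Composing $\Psi$ with its twist does not affect~\eqref{eq:lift}, and it makes $J\Psi$ trivial on every $E_x$.

\emph{Descent.}
Now there is a surjective functor $F:G\to H$, which is the identity on objects, such that $FJ=J\Psi$. Equivalently, $\Phi\sigma=F\circ\sigma$ for all local bisections $\sigma$. By~\eqref{eq:lift} and~\eqref{eq:E} we have $F\circ p=p'\circ F_0$ near the units, so $F$ is a local diffeomorphism near the units. Since $F\circ L_\sigma=L_{\Phi\sigma}\circ F$ for local bisections $\sigma$, it is a local diffeomorphism everywhere. If $F(g)=1_x$, a local inverse of $F$ carries the unit section to a local bisection $\sigma$ through $g$ for which $\Phi\sigma$ is a unit section. Then $\sigma$ is a unit section, and $g=1_x$. So $F$ is an isomorphism of Lie groupoids and $\Psi=\cov F$. The two twists that we removed combine to the required $\Theta_\chi$.
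\end{proof}

\begin{example}
Orientability cannot be omitted. Let $M$ be connected and non-orientable, and let $G=\Pair(M)\times\Z/2$. Let $H$ be the groupoid whose arrows $x\to y$ are the bijections between the sets of orientations of $T_xM$ and $T_yM$. A germ of a diffeomorphism acts on orientations, so it has a preferred lift to $\cov H$. Hence $\cov G$ and $\cov H$ are both isomorphic to the product of $\Z/2$ with the groupoid of germs of diffeomorphisms of $M$. But the source fibres of $H$ are connected and those of $G$ are not, so $G\not\cong H$.
\end{example}

\end{document}
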